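\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.1cm]{geometry}

\def\supp{\operatorname{supp}}
\def\Cyl{\operatorname{Cyl}}
\def\id{\operatorname{id}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\CC{\mathcal{C}}

\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}_k}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\ttau}{\tilde\tau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Polyhedra and manifolds as realisations of higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

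\begin{abstract}
We prove that the topological realisations of rank-$k$ graphs are exactly the countable
polyhedra of dimension at most $k$. In particular, every triangulable $k$-manifold is the
realisation of a rank-$k$ graph, which settles a problem left open by Kumjian, Pask, Sims and
Whittaker. We show that every homotopy type that arises is also attained by a row-finite
rank-$k$ graph with no sources and no sinks. By contrast, a connected triangulable
$k$-manifold is homeomorphic to the realisation of a rank-$k$ graph with no sources if and only
if it is noncompact or is a torus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $k$-graphs of Kumjian and Pask \cite{KP} are categories in which paths have a degree in
$\N^k$ and factorise uniquely. They were devised to generate $C^*$-algebras, but they also
have a fundamental group \cite{PQR} and homology groups \cite{KPS}, and these agree with the
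invariants of a cell complex $X_\Lambda$, the topological realisation of Kaliszewski, Kumjian,
Quigg and Sims \cite{KKQS}. Four closed surfaces, and certain mapping tori, were realised in
\cite{KKQS}. Kumjian, Pask, Sims and Whittaker then realised all closed surfaces by $2$-graphs,
and $k$-spheres and their finite wedges by $k$-graphs \cite[Theorem~4.1 and Section~5]{KPSW}.
They set the goal of realising every triangulable $k$-manifold by a $k$-graph, and left it
open. Pask \cite{Pask} has since built higher-rank graphs from polyhedral graphs on the sphere,
but we know of no later progress on the manifold problem, even for $k = 3$.

We solve this problem by identifying all realisations: a space is homeomorphic to the
realisation of a $k$-graph if and only if it is a countable polyhedron of dimension at most $k$
(Theorem~\ref{thm:main}). The plan in \cite{KPSW} was to glue together copies of a $k$-graph
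$\Sigma_k$ realising the $k$-simplex, and it stalled because the factorisation property
restricts which faces can be identified. We use a different model of the simplex, a cube
divided into $2^k$ smaller cubes, in which every face of the simplex is a hereditary subgraph.
Pulling this model back along the folding map of a barycentric subdivision performs all the
identifications at once. The two topological ingredients are known. The identification of a
simplex with a cube is described by Buchstaber and Panov \cite[Section~2.9]{BP}, and pulling a
space back along a folding map is a construction of Williams \cite{Williams}, used in
hyperbolisation by Davis and Januszkiewicz \cite{DJ}. Our contribution here is to show that
together they produce $k$-graphs of the least possible rank.

These $k$-graphs have sources, whereas the $C^*$-algebraic theory of \cite{KP} concerns
row-finite $k$-graphs with no sources. So we also ask what can be realised in that class. Up to
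homotopy nothing is lost, even if sinks are forbidden too (Theorem~\ref{thm:homotopy}); the
proof attaches infinite rays, in the spirit of Farthing's removal of sources \cite{Farthing}.
Up to homeomorphism the answer is quite different. The torus is the only compact connected
manifold that occurs, yet every noncompact connected triangulable manifold does
(Theorem~\ref{thm:nosources}). For the last assertion we refine Whitehead's theorem that a
noncompact $k$-manifold has a spine of dimension $k-1$ (\cite[Lemma~2.1]{Whitehead}; see also
\cite{Putman}), exhibiting the manifold as an open mapping cylinder over the spine.

In Section~\ref{sec:pullbacks} we construct $k$-graphs from actions on sets, and compute the
realisation of the pullback of a coloured simplicial complex. In Section~\ref{sec:polyhedra} we
prove the main theorem and deduce which manifolds are realisations.
Section~\ref{sec:homotopy} treats homotopy types, and determines the possible homology groups
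and fundamental groups of $k$-graphs. In Section~\ref{sec:manifolds} we classify the connected
manifolds realised by $k$-graphs with no sources, and those realised by $k$-graphs with neither
sources nor sinks.

\subsection*{Background and notation}
Throughout, $k \ge 1$. We write $e_1, \dots, e_k$ for the generators of $\N^k$ and $\one$ for
their sum. The order on $\R^k$, and the floor and ceiling functions, are coordinatewise. The
support of a vector is the set of indices of its nonzero coordinates.

A \emph{$k$-graph} is a nonempty countable category $\Lambda$ with a functor
$d : \Lambda \to \N^k$ such that, whenever $d(\lambda) = m + n$, there are unique $\mu,\nu$ with
$d(\mu) = m$, $d(\nu) = n$ and $\lambda = \mu\nu$. Put $\Lambda^n = d^{-1}(n)$, identify
$\Lambda^0$ with the set of objects (\emph{vertices}), and write $r,s$ for codomain and domain.
For $v \in \Lambda^0$, the sets $v\Lambda^n$ and $\Lambda^n v$ consist of the elements of
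$\Lambda^n$ with range $v$ and source $v$ respectively. For $m \le n \le d(\lambda)$, the
segment of $\lambda$ between positions $m$ and $n$ is denoted $\lambda(m,n)$. We call $\lambda$
a \emph{cube} if $d(\lambda) \le \one$.

We say that $\Lambda$ is \emph{finite} if it has finitely many morphisms, and \emph{row-finite}
if each $v\Lambda^n$ is finite. It has \emph{no sources} if each $v\Lambda^n$ is nonempty, and
\emph{no sinks} if each $\Lambda^n v$ is nonempty. It is \emph{singly connected} if a morphism
is determined by its range and source. It is \emph{locally convex} if
$s(e)\Lambda^{e_j} \ne \emptyset$ whenever $e \in \Lambda^{e_i}$, $i \ne j$ and
$r(e)\Lambda^{e_j} \ne \emptyset$. The opposite of a $k$-graph is a $k$-graph, and so is a
cartesian product of $k$ $1$-graphs.

For $m \in \N^k$ let $[0,m] = \{t \in \R^k : 0 \le t \le m\}$, and let $(0,m)$ be its relative
interior. The \emph{topological realisation} $X_\Lambda$ is obtained from
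$\bigsqcup_\lambda \{\lambda\} \times [0,d(\lambda)]$ by identifying $(\lambda,t)$ with
$(\mu,u)$ whenever
\[
\lambda(\floor{t},\ceil{t}) = \mu(\floor{u},\ceil{u})
\quad\text{and}\quad t - \floor{t} = u - \floor{u}.
\]
The class of $(\lambda,t)$ is written $[\lambda,t]$, and we identify a vertex $v$ with $[v,0]$.
By \cite[Section~3]{KKQS}, $X_\Lambda$ is a CW complex with one open cell
$Q_\lambda = \{[\lambda,t] : t \in (0,d(\lambda))\}$ for each cube $\lambda$, and with
characteristic maps $t \mapsto [\lambda,t]$.

Our simplicial complexes are nonempty and countable, and simplices are nonempty finite sets of
vertices. The geometric realisation $|K|$ has the weak topology. We write $|\sigma|$ and
$\sigma^\circ$ for the closed and open geometric simplices, and we describe points by
barycentric coordinates, so that $p \in \sigma^\circ$ means $\supp p = \sigma$. A
\emph{polyhedron} is a space homeomorphic to some $|K|$. Manifolds are Hausdorff and second
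countable, and may have boundary. A manifold is \emph{triangulable} if it is a polyhedron.

For a finite set $I$, let $\Delta_I$ be the simplex with vertices $\ep_i$, $i \in I$. An
\emph{$I$-colouring} of $K$ is a map $c$ from the vertices of $K$ to $I$ that is injective on
each simplex. Its affine extension is the \emph{folding map} $c : |K| \to \Delta_I$. If
$\emptyset \ne J \subseteq c(\sigma)$, then $\sigma|_J$ is the face of $\sigma$ with colours
$J$. If $b \in \Delta_I$ and $\supp b \subseteq c(\sigma)$, then $\sigma\langle b\rangle$ is the
unique point of $|\sigma|$ that folds to $b$. When $\dim K \le k$, the barycentric subdivision
$K'$ has a $\{0,\dots,k\}$-colouring in which the barycentre of $\sigma$ has colour
$\dim\sigma$.

\section{Pullbacks of coloured complexes}\label{sec:pullbacks}

This section supplies the tools used in all of our constructions: a way of recognising a
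realisation, and a way of building one $k$-graph over another. A family $\CC$ of compact subsets
of a Hausdorff space $Z$ \emph{determines its topology} if a set is closed in $Z$ whenever its
intersection with each member of $\CC$ is closed.

\begin{lem}\label{lem:recognise}
Let $Z$ be a Hausdorff space whose topology is determined by a family $\CC$ of compact subsets.
\begin{enumerate}
\item If $f : X \to Z$ is a continuous bijection and each member of $\CC$ is contained in the
image of a compact subset of $X$, then $f$ is a homeomorphism.
\item Let $\Lambda$ be a $k$-graph. Suppose that for each cube $\lambda$ we have a continuous
map $f_\lambda : [0,d(\lambda)] \to Z$, and that
\begin{itemize}
\item[(a)] $f_\lambda(t) = f_{\lambda(\floor{t},\ceil{t})}(t - \floor{t})$ for all $\lambda$
and $t$;
\item[(b)] each point of $Z$ is $f_\lambda(t)$ for exactly one pair $(\lambda,t)$ with
$t \in (0,d(\lambda))$;
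\item[(c)] each member of $\CC$ is covered by the images of finitely many $f_\lambda$.
\end{itemize}
Then $[\lambda,t] \mapsto f_\lambda(t)$ is a homeomorphism of $X_\Lambda$ onto $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A \subseteq X$ be closed and $C \in \CC$. Choose a compact $D$ with
$C \subseteq f(D)$. Then $f(A) \cap C = f(A \cap D) \cap C$ is closed. Hence $f(A)$ is closed.

(2) The formula $f([\lambda,t]) = f_{\lambda(\floor{t},\ceil{t})}(t - \floor{t})$ defines a map
on $X_\Lambda$. By~(a), its composite with the characteristic map of a cube $\lambda$ is
$f_\lambda$, so $f$ is continuous. It is bijective by~(b), and~(c) allows us to apply~(1).
\end{proof}

A product of two countable CW complexes is a CW complex in the product topology
\cite[Theorem~A.6]{Hatcher}. So for a $1$-graph $E$, the lemma applied to products of
characteristic maps identifies $X_{E^k}$ with $(X_E)^k$, where $E^k$ denotes the $k$-fold
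cartesian product.

A \emph{right action} $F$ of a $k$-graph $\Gamma$ consists of countable sets $F(v)$ for
$v \in \Gamma^0$, not all empty, and maps $x \mapsto x\cdot\lambda$ from $F(r(\lambda))$ to
$F(s(\lambda))$, such that $x \cdot v = x$ and
$(x\cdot\lambda)\cdot\mu = x\cdot(\lambda\mu)$. The next result describes the usual category of
elements of $F$. It is an instance of the view of $k$-graphs as discrete Conduch\'e fibrations
taken by Brown and Yetter \cite{BY}.

\begin{prop}\label{prp:action}
Let $F$ be a right action of a $k$-graph $\Gamma$. Then
$F \rtimes \Gamma := \{(x,\lambda) : x \in F(r(\lambda))\}$ is a $k$-graph under
\begin{gather*}
r(x,\lambda) = (x,r(\lambda)),\qquad s(x,\lambda) = (x\cdot\lambda, s(\lambda)),\\
(x,\lambda)(x\cdot\lambda,\mu) = (x,\lambda\mu),\qquad d(x,\lambda) = d(\lambda).
\end{gather*}
If $\Gamma$ is row-finite, locally convex or singly connected, or has no sources, then
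$F \rtimes \Gamma$ has the same property. If $\Gamma$ has no sinks and each
$x \mapsto x\cdot\lambda$ is surjective, then $F \rtimes \Gamma$ has no sinks.
\end{prop}

\begin{proof}
The category axioms follow from those for $\Gamma$ and the action. The factorisations of
$(x,\lambda)$ are precisely the products $(x,\mu)(x\cdot\mu,\nu)$ with $\mu\nu = \lambda$, so
the factorisation property is inherited from $\Gamma$. Projection onto $\Gamma$ maps
$(x,v)(F \rtimes \Gamma)^n$ bijectively onto $v\Gamma^n$, and this gives the four inherited
properties. Finally, if $x \in F(v)$, $\lambda \in \Gamma^n v$ and $x'\cdot\lambda = x$, then
$(x',\lambda)$ has degree $n$ and source $(x,v)$.
\end{proof}

Passing to opposite categories, a \emph{left action} $G$, given by maps
$x \mapsto \lambda\cdot x$ from $G(s(\lambda))$ to $G(r(\lambda))$, yields a $k$-graph
$\Gamma \ltimes G = \{(\lambda,x) : x \in G(s(\lambda))\}$. Segments in the two constructions
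are given by
\begin{equation}\label{eq:segments}
(x,\lambda)(m,n) = \big(x\cdot\lambda(0,m), \lambda(m,n)\big),\qquad
(\lambda,x)(m,n) = \big(\lambda(m,n), \lambda(n,d(\lambda))\cdot x\big).
\end{equation}

\begin{dfn}\label{dfn:admissible}
Let $\Gamma$ be a $k$-graph and $\phi : X_\Gamma \to \Delta_I$ a continuous surjection. Put
$S(v) = \supp\phi(v)$ for $v \in \Gamma^0$. We call $\phi$ \emph{admissible} if
$\supp\phi(y) = S(r(\lambda))$ for every cube $\lambda$ and every $y \in Q_\lambda$.
\end{dfn}

If $\phi$ is admissible, then continuity gives $\supp\phi(y) \subseteq S(r(\lambda))$ for all
$y \in \overline{Q}_\lambda$. In particular $S(s(\lambda)) \subseteq S(r(\lambda))$ for cubes
$\lambda$, and hence for all $\lambda \in \Gamma$. So an $I$-coloured complex $K$ determines a
right action
\[
F_K(v) = \{\sigma \in K : c(\sigma) = S(v)\},\qquad
\sigma\cdot\lambda = \sigma|_{S(s(\lambda))}.
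\]
These sets are not all empty, because surjectivity of $\phi$ makes every nonempty subset of $I$
equal to some $S(v)$. We write $\phi^*K$ for the $k$-graph $F_K \rtimes \Gamma$.

\begin{prop}\label{prp:pullback}
Let $\phi : X_\Gamma \to \Delta_I$ be admissible and let $K$ be an $I$-coloured complex. There
is a homeomorphism of $X_{\phi^*K}$ onto
\[
Z = \{(y,p) \in X_\Gamma \times |K| : \phi(y) = c(p)\}
\]
that sends $[(\sigma,\lambda),t]$ to
$f_{(\sigma,\lambda)}(t) := \big([\lambda,t], \sigma\langle\phi([\lambda,t])\rangle\big)$ for
every cube $(\sigma,\lambda)$.
\end{prop}

\begin{proof}
The maps $f_{(\sigma,\lambda)}$ are well defined and continuous, since
$\supp\phi([\lambda,t]) \subseteq S(r(\lambda)) = c(\sigma)$. We verify the conditions of
Lemma~\ref{lem:recognise}(2). By~\eqref{eq:segments}, passing to a segment of
$(\sigma,\lambda)$ replaces $\lambda$ by the corresponding segment and $\sigma$ by a face.
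Neither change affects the point $f_{(\sigma,\lambda)}(t)$, so~(a) holds.

Fix $(y,p) \in Z$. There is a unique cube $\lambda$ and a unique $t \in (0,d(\lambda))$ with
$y = [\lambda,t]$. By admissibility, $c(\supp p) = \supp\phi(y) = S(r(\lambda))$. So
$\sigma = \supp p$ lies in $F_K(r(\lambda))$, and it is the only element of that set with
$\sigma\langle\phi(y)\rangle = p$. This proves~(b).

Since $Z$ is closed in the CW complex $X_\Gamma \times |K|$, its topology is determined by the
compact sets $Z \cap (\overline{Q}_\mu \times |\tau|)$. For points in one of these sets, the
preceding paragraph produces only faces $\lambda$ of $\mu$ and faces $\sigma$ of $\tau$. There
are finitely many of these, so~(c) holds.
\end{proof}

\section{Polyhedra from $k$-graphs}\label{sec:polyhedra}

We now prove the main result. From here on, $\Delta$ denotes $\Delta_{\{0,\dots,k\}}$.

\begin{thm}\label{thm:main}
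A topological space is homeomorphic to the realisation of a $k$-graph if and only if it is a
polyhedron of dimension at most $k$.

More precisely, to each simplicial complex $K$ with $\dim K \le k$ one can associate a
row-finite, locally convex, singly connected $k$-graph $\Lambda_K$ and a homeomorphism
$h_K : X_{\Lambda_K} \to |K|$ that is piecewise linear on each cube. If $K$ is finite, so is
$\Lambda_K$. Both $\Lambda_K$ and $h_K$ are natural for injective simplicial maps; in
particular, subcomplexes correspond to subgraphs, and $h_K$ is equivariant for the automorphism
group of $K$.
\end{thm}

The proof uses the standard triangulation of the unit cube. Write $\chi_J \in \{0,1\}^k$ for
the indicator vector of $J \subseteq \{1,\dots,k\}$. Sorting coordinates shows that each
$u \in [0,1]^k$ has a unique expression
\begin{equation}\label{eq:chain}
u = \sum_{j=0}^n a_j\chi_{J_j}\quad\text{with}\quad
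J_0 \subsetneq \dots \subsetneq J_n,\quad a_j > 0,\quad \sum_j a_j = 1.
\end{equation}
So the chains of subsets of $\{1,\dots,k\}$ are the simplices of a triangulation of $[0,1]^k$.
We first dispose of the easy implication in the theorem.

\begin{lem}\label{lem:triangulate}
The realisation of a $k$-graph is a polyhedron of dimension at most $k$.
\end{lem}

\begin{proof}
Triangulate $[0,d(\lambda)]$ as above for every cube $\lambda$, and order the vertices of each
simplex coordinatewise. Faces of cubes are identified by translations, which are simplicial and
preserve this order. Hence $X_\Lambda$ is a countable $\Delta$-complex of dimension at most $k$.
The second barycentric subdivision of a $\Delta$-complex is a simplicial complex
\cite[Section~2.1, Exercise~23]{Hatcher}.
\end{proof}

Next we identify a cube with a simplex, as in \cite[Section~2.9]{BP}.

\begin{lem}\label{lem:cube}
There is a piecewise linear homeomorphism $\psi : [-1,1]^k \to \Delta$ such that
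\begin{equation}\label{eq:support}
\psi(y)_0 > 0 \iff \max_i y_i < 1,\qquad
\psi(y)_i > 0 \iff y_i > -1\quad(1 \le i \le k).
\end{equation}
\end{lem}

\begin{proof}
Let $b_\emptyset = \ep_0$, and let $b_J = |J|^{-1}\sum_{i \in J}\ep_i$ for nonempty
$J \subseteq \{1,\dots,k\}$. Triangulate $\Delta$ as the cone with apex $\ep_0$ over the
barycentric subdivision of the opposite face. The vertices of this triangulation are the $b_J$,
and its simplices correspond to chains of subsets. So $\chi_J \mapsto b_J$ extends to a
simplicial isomorphism of $[0,1]^k$ onto $\Delta$. Let $\psi(y)$ be the image of
$u = (y + \one)/2$.

With $u$ as in~\eqref{eq:chain}, we have $\psi(y) = \sum_j a_j b_{J_j}$. Its $0$th coordinate is
positive exactly when $J_0 = \emptyset$, that is, when $\max_i u_i < 1$. For $i \ge 1$, its
$i$th coordinate is positive exactly when $i \in J_n$, that is, when $u_i > 0$.
\end{proof}

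Let $V$ be the $1$-graph with vertices $-1, 0, 1$ and two edges, both with range $0$, whose
sources are $-1$ and $1$. Identify $X_V$ linearly with $[-1,1]$. Then $V^k$ is a finite, locally
convex, singly connected $k$-graph with vertex set $\{-1,0,1\}^k$ and realisation $[-1,1]^k$.

\begin{lem}\label{lem:admissible}
The map $\psi : X_{V^k} \to \Delta$ is admissible.
\end{lem}

\begin{proof}
Let $\lambda \in V^k$, $v = r(\lambda)$ and $y \in Q_\lambda$. If $d(\lambda)_i = 0$, then
$y_i = v_i$. If $d(\lambda)_i = 1$, then $v_i = 0$ and $-1 < y_i < 1$. In both cases
$y_i > -1 \iff v_i > -1$, and $y_i < 1 \iff v_i < 1$. So $\supp\psi(y) = \supp\psi(v)$
by~\eqref{eq:support}.
\end{proof}

\begin{ex}\label{ex:rank2}
For $k = 2$ the sets $S(v)$ are as follows.
\[
\begin{array}{c|ccc}
 & v_1 = -1 & v_1 = 0 & v_1 = 1\\ \hline
v_2 = 1 & \{2\} & \{1,2\} & \{1,2\}\\
v_2 = 0 & \{0,2\} & \{0,1,2\} & \{1,2\}\\
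v_2 = -1 & \{0\} & \{0,1\} & \{1\}
\end{array}
\]
The edges of $V^2$ point towards the middle row and the middle column. Two sides of the triangle
are sides of the square, and the third runs round the corner $(1,1)$. For a
$\{0,1,2\}$-coloured complex $K$, the $2$-graph $\psi^*K$ has one copy of this grid for each
triangle. If $K$ is the octahedron with antipodal vertices coloured alike, then $\psi^*K$ has
$34$ vertices, $64$ edges and $32$ squares.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:triangulate}. For sufficiency, suppose that $\dim K \le k$, colour
$K'$ by dimension, and put $\Lambda_K = \psi^*K'$. By Proposition~\ref{prp:action}, this is a
row-finite, locally convex, singly connected $k$-graph. It is finite when $K$ is, because $V^k$
is finite.

Proposition~\ref{prp:pullback} identifies $X_{\Lambda_K}$ with
$\{(y,p) \in [-1,1]^k \times |K'| : \psi(y) = c(p)\}$. Projection of this space onto
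$|K'| = |K|$ has the continuous inverse $p \mapsto (\psi^{-1}(c(p)),p)$. So
\[
h_K([(\sigma,\lambda),t]) = \sigma\langle\psi([\lambda,t])\rangle
\]
defines a homeomorphism. It is piecewise linear in $t$, since $\psi$ is piecewise linear and
$b \mapsto \sigma\langle b\rangle$ is affine.

An injective simplicial map $g : K \to L$ induces an injective colour-preserving simplicial map
$g' : K' \to L'$. Then $(\sigma,\lambda) \mapsto (g'(\sigma),\lambda)$ is an injective
degree-preserving functor $\Lambda_K \to \Lambda_L$, and this assignment respects composition.
Naturality of $h_K$ follows from
$g'(\sigma)\langle b\rangle = |g|(\sigma\langle b\rangle)$.
\end{proof}

\begin{cor}\label{cor:manifolds}
An $n$-manifold $M$ is homeomorphic to the realisation of a $k$-graph if and only if $M$ is
triangulable and $k \ge n$. If in addition $M$ is compact, the $k$-graph can be chosen finite.
\end{cor}

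\begin{proof}
Every triangulation of $M$ has dimension $n$, and is finite if $M$ is compact. Apply
Theorem~\ref{thm:main}.
\end{proof}

This covers all smooth manifolds, all piecewise linear manifolds, and all manifolds of dimension
at most three. On the other hand, for each $n \ge 4$ there is a closed $n$-manifold that is not
triangulable, by work of Freedman and Casson for $n = 4$ (see \cite{AM}) and of Manolescu
\cite{Manolescu} for $n \ge 5$. These manifolds are not realisations of graphs of any rank.

\section{Homotopy types of $k$-graphs with no sources}\label{sec:homotopy}

In this section we enlarge $V$ so as to remove all sources and sinks, without increasing the
rank or changing the homotopy type.

\begin{thm}\label{thm:homotopy}
Every polyhedron of dimension at most $k$ is homeomorphic to a strong deformation retract of the
realisation of a row-finite $k$-graph with no sources and no sinks. Consequently, the homotopy
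types of realisations of such $k$-graphs are exactly those of the nonempty countable CW
complexes of dimension at most $k$.
\end{thm}

\begin{proof}
Write the polyhedron as $|K|$, where $K$ is $\{0,\dots,k\}$-coloured. For each maximal simplex
$\sigma$ of $K$ with $\dim\sigma < k$, adjoin one new vertex of each colour missing from
$\sigma$, together with the $k$-simplex spanned by $\sigma$ and these vertices, and its faces.
Call the resulting coloured complex $L$. Every simplex of $L$ lies in a $k$-simplex. Each new
$k$-simplex meets the rest of $L$ only in its face $\sigma$, so $|K|$ is a strong deformation
retract of $|L|$.

Form a $1$-graph $W$ by attaching three infinite rays to $V$. The rays attached at $-1$ and $1$
are directed towards $V$, and the ray attached at $0$ is directed away from $V$. Every vertex of
$W$ is the range of one or two edges and the source of one. So $W^k$ is row-finite with no
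sources and no sinks. Let $\rho_\theta : X_W \to X_W$, for $0 \le \theta \le 1$, fix $X_V$ and
multiply distances along each ray by $1 - \theta$. Then $\rho_0 = \id$, the map $\rho_1$
retracts $X_W$ onto $[-1,1]$, and $\rho_1 \circ \rho_\theta = \rho_1$. We use the same symbols
for the coordinatewise maps on $X_{W^k}$, and put $\phi = \psi \circ \rho_1$.

Let $\lambda$ be a cube of $W^k$ and let $y \in Q_\lambda$. Since $\rho_1$ is constant on each
ray, for each $i$ either $\rho_1(y)_i = \rho_1(r(\lambda))_i$, or else
$\rho_1(r(\lambda))_i = 0$ and $-1 < \rho_1(y)_i < 1$. As in Lemma~\ref{lem:admissible}, it
follows that $\phi$ is admissible. Let $\Lambda = \phi^*L$. If $\sigma \in F_L(s(\lambda))$ and
$\tau$ is a $k$-simplex containing $\sigma$, then
$\tau|_{S(r(\lambda))}\cdot\lambda = \sigma$. So the action is by surjections, and
Proposition~\ref{prp:action} shows that $\Lambda$ is row-finite with no sources and no sinks.

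By Proposition~\ref{prp:pullback}, $X_\Lambda$ is homeomorphic to
$Z = \{(y,p) : \psi(\rho_1(y)) = c(p)\}$. The maps $(y,p) \mapsto (\rho_\theta(y),p)$ preserve
$Z$, and form a strong deformation retraction onto $Z \cap ([-1,1]^k \times |L|)$. This subspace
projects homeomorphically onto $|L|$, which proves the first assertion.

Every realisation of a $k$-graph is a countable CW complex of dimension at most $k$. Conversely,
a countable CW complex is homotopy equivalent to a countable simplicial complex of the same
dimension, which can be chosen finite if the CW complex is finite
\cite[Theorem~2C.5]{Hatcher}. The second assertion follows.
\end{proof}

The homology of a $k$-graph is isomorphic to that of its realisation \cite[Section~6]{KPS}, and
the same holds for fundamental groups \cite[Section~4]{KKQS}. So we can describe the ranges of
these invariants.

\begin{cor}\label{cor:invariants}
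\begin{enumerate}
\item Let $A_1, \dots, A_k$ be countable abelian groups. There is a connected $k$-graph
$\Lambda$ with $H_n(\Lambda) \cong A_n$ for $1 \le n \le k$ if and only if $A_k$ is free.
\item If $k \ge 2$, every countable group is the fundamental group of a connected $k$-graph.
\end{enumerate}
In both cases the $k$-graph can be chosen row-finite with no sources and no sinks.
Alternatively, it can be chosen finite if the groups are finitely presented.
\end{cor}

\begin{proof}
The $k$th homology of a CW complex of dimension at most $k$ is a subgroup of a free abelian
group, so is free. If $A_k$ is free, a wedge of Moore spaces for $A_1, \dots, A_{k-1}$ and of
$k$-spheres is a countable complex of dimension at most $k$ with the required homology. For~(2),
take a presentation $2$-complex. These complexes can be chosen finite when the groups are
finitely presented. Now apply Theorem~\ref{thm:homotopy}, or apply Theorem~\ref{thm:main} to a
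homotopy equivalent finite simplicial complex of the same dimension.
\end{proof}

\begin{rmk}
Infinitely many vertices are needed in Theorem~\ref{thm:homotopy}, even to realise the homotopy
type of a point. A $k$-graph with finitely many vertices and no sources contains a cycle of
nonzero degree, and so $d$ induces a nonzero homomorphism from its fundamental group to $\Z^k$.
\end{rmk}

\section{Manifolds from $k$-graphs with no sources}\label{sec:manifolds}

Theorem~\ref{thm:homotopy} does not hold with homeomorphism in place of homotopy equivalence.
For manifolds we can say exactly what survives.

\begin{thm}\label{thm:nosources}
Let $M$ be a connected triangulable manifold, possibly with boundary.
\begin{enumerate}
\item $M$ is homeomorphic to the realisation of a $k$-graph with no sources if and only if
$\dim M = k$ and $M$ is either noncompact or homeomorphic to $\T^k$. The $k$-graph can then be
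chosen row-finite.
\item $M$ is homeomorphic to the realisation of a $k$-graph with no sources and no sinks if and
only if $M \cong \T^j \times \R^{k-j}$ for some $0 \le j \le k$.
\end{enumerate}
\end{thm}

We begin with the obstruction. We then realise open mapping cylinders by $k$-graphs with no
sources, and finally show that every noncompact connected triangulable manifold is such a
cylinder.

\subsection{The obstruction}

Regard $\N^k$ as a $k$-graph with one vertex. For a subgroup $A \le \Z^k$, let it act on
$\Z^k/A$ by translation, and put $\Lambda_A = (\Z^k/A) \rtimes \N^k$. This is row-finite with no
sources and no sinks. Lemma~\ref{lem:recognise}, applied to the maps
$f_{(m + A,\,n)}(t) = m + t + A$, gives
\begin{equation}\label{eq:flat}
X_{\Lambda_A} \cong \R^k/A \cong \T^j \times \R^{k-j},\qquad j = \operatorname{rank} A.
\end{equation}

\begin{prop}\label{prp:obstruction}
Let $\Lambda$ be a $k$-graph with no sources such that $X_\Lambda$ is a connected manifold. Then
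$X_\Lambda$ has dimension $k$. If $X_\Lambda$ is compact, or if $\Lambda$ has no sinks, then
$\Lambda \cong \Lambda_A$ for some $A \le \Z^k$.
\end{prop}

\begin{proof}
Since $\Lambda^{\one} \ne \emptyset$, the space $X_\Lambda$ has an open $k$-cell, so its
dimension is $k$. Fix $i \le k$ and $\lambda \in \Lambda^{\one - e_i}$. The $k$-dimensional
cubes whose face $t_i = 1$ is $\lambda$ are the $e\lambda$ with
$e \in \Lambda^{e_i}r(\lambda)$. Those whose face $t_i = 0$ is $\lambda$ are the $\lambda e$
with $e \in s(\lambda)\Lambda^{e_i}$. Let $N$ be the total number of these faces; it is finite
by local compactness, and positive. A point of $Q_\lambda$ has a neighbourhood made of $N$
half-balls glued along a common $(k-1)$-disc, so the $k$th local homology group there is
$\Z^{N-1}$. In a manifold this group is $0$ or $\Z$. Hence
\begin{equation}\label{eq:two}
|\Lambda^{e_i}r(\lambda)| + |s(\lambda)\Lambda^{e_i}| \le 2.
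\end{equation}
As there are no sources, the second summand is positive and every vertex is $r(\lambda)$ for
some such $\lambda$. So $s : \Lambda^{e_i} \to \Lambda^0$ is injective, while
$r : \Lambda^{e_i} \to \Lambda^0$ is surjective.

If $X_\Lambda$ is compact, then $\Lambda^0$ is finite, and counting shows that both maps are
bijections. Suppose instead that $\Lambda$ has no sinks. Then $s$ is surjective, the first
summand in~\eqref{eq:two} is positive, and every vertex is $s(\lambda)$ for some
$\lambda \in \Lambda^{\one - e_i}$. So $r$ is injective, and again both maps are bijections.

In either case, factorisation into edges shows that $r, s : \Lambda^n \to \Lambda^0$ are
bijections for all $n$. Define $v\cdot n$ to be the source of the unique element of
$v\Lambda^n$. This is an action of $\N^k$ by bijections, so it extends to $\Z^k$, and the
extension is transitive because $X_\Lambda$ is connected. If $A$ is a stabiliser, then
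$\lambda \mapsto (r(\lambda),d(\lambda))$ identifies $\Lambda$ with $\Lambda_A$.
\end{proof}

\subsection{Open mapping cylinders}

For a simplicial map $q : Y \to B$, let
\[
\Cyl(q) = \Big(\big(|Y| \times [0,\infty)\big) \sqcup |B|\Big)\Big/\big((p,0) \sim q(p)\big).
\]
This is a CW complex, and we write $[p,a]$ for the class of $(p,a)$. We call $q$ a
\emph{$k$-attaching map} if
\begin{itemize}
\item[(A1)] $Y$ and $B$ are locally finite, and every simplex of $Y$ lies in a $(k-1)$-simplex;
\item[(A2)] $q$ is injective on each simplex; and
\item[(A3)] each simplex of $B$ is the image of at least one, and only finitely many, simplices
of $Y$.
\end{itemize}

\begin{prop}\label{prp:cylinder}
If $q : Y \to B$ is a $k$-attaching map, then $\Cyl(q)$ is homeomorphic to the realisation of a
row-finite $k$-graph with no sources.
\end{prop}

\begin{proof}
Replace $Y$ and $B$ by their barycentric subdivisions, giving the barycentre of $\sigma$ the
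colour $1 + \dim\sigma$. By~(A2), $q$ is still simplicial and preserves colours, and
(A1)--(A3) persist. So we may assume that $q$ is a colour-preserving map of $I$-coloured
complexes, where $I = \{1,\dots,k\}$.

Let $\Gamma = \{(m,n) \in \N^k \times \N^k : 0 \ne m \le n\}$. This is a $k$-graph with vertex
set $\N^k \setminus \{0\}$ under $r(m,n) = m$, $s(m,n) = n$ and $d(m,n) = n - m$. Define
\[
G(n) = \begin{cases}
\{\sigma \in B : c(\sigma) = \supp n\} & \text{if } n \le \one,\\
\{\sigma \in Y : c(\sigma) = \supp n\} & \text{otherwise.}
\end{cases}
\]
For $\sigma \in G(n)$, let $(m,n)\cdot\sigma$ be $q(\sigma|_{\supp m})$ if $m \le \one$ and
$n \not\le \one$, and let it be $\sigma|_{\supp m}$ otherwise. Since $q$ commutes with taking
faces, this is a left action. Put $\Lambda = \Gamma \ltimes G$.

The paths of degree $l$ with range $(m,\sigma)$ correspond to the preimages of $\sigma$ under
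$G(m + l) \to G(m)$. There are finitely many of these, by local finiteness and~(A3). To find
one, lift $\sigma$ to $Y$ if it lies in $B$, enlarge it to a $(k-1)$-simplex, take the face with
colours $\supp(m + l)$, and apply $q$ if $m + l \le \one$. So $\Lambda$ is row-finite with no
sources.

Let $U = \{y \in [0,\infty)^k : \|y\|_\infty \ge 1\}$, and put $b(y) = y/\|y\|_1$ for
$y \in U$. Then $y \mapsto (b(y), \|y\|_\infty - 1)$ is a bijection of $U$ onto
$\Delta_I \times [0,\infty)$. For a cube $\lambda = ((m,n),\sigma)$ of $\Lambda$ and
$t \in [0,n-m]$, the point $y = m + t$ lies in $U$ and $\supp y \subseteq \supp n$. Define a
continuous map into $\Cyl(q)$ by
\[
f_\lambda(t) = \begin{cases}
\sigma\langle b(y)\rangle \in |B| & \text{if } n \le \one,\\
\big[\sigma\langle b(y)\rangle, \|y\|_\infty - 1\big] & \text{otherwise.}
\end{cases}
\]

We check the conditions of Lemma~\ref{lem:recognise}(2). By~\eqref{eq:segments},
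\[
\lambda(\floor{t},\ceil{t}) = \big((\floor{y},\ceil{y}),\, (\ceil{y},n)\cdot\sigma\big).
\]
This replaces $\sigma$ by its face with colours $\supp y$, and applies $q$ if
$\ceil{y} \le \one$ and $n \not\le \one$. In the latter case $\|y\|_\infty = 1$, and
$[\sigma\langle b(y)\rangle, 0] = q(\sigma)\langle b(y)\rangle$. So~(a) holds.

Each $z \in \Cyl(q)$ is either $[p,a]$ for unique $p \in |Y|$ and $a > 0$, or a point
$p \in |B|$, in which case we put $a = 0$. Let $y \in U$ correspond to $(c(p),a)$. If
$z = f_{((m,n),\sigma)}(t)$ with $t \in (0,n-m)$, then $m + t = y$. This forces $m = \floor{y}$
and $n = \ceil{y}$, and then $\sigma = \supp p$ because $\supp n = \supp y$. Conversely these
choices do give a cube and a point mapping to $z$: we have $\floor{y} \ne 0$, and
$\ceil{y} \le \one$ exactly when $a = 0$. This proves~(b).

As $q$ is surjective, the topology of $\Cyl(q)$ is determined by the images of the sets
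$|\tau| \times [0,N]$ for $\tau \in Y$ and $N \in \N$. For $z$ in such an image, the cube just
found has $n \le (N+1)\one$, and $\sigma$ is a face of $\tau$ or of $q(\tau)$. This gives~(c).
\end{proof}

\subsection{Noncompact manifolds}

The \emph{dual graph} of a triangulated $k$-manifold has the $k$-simplices as vertices, two
being adjacent if they share a $(k-1)$-simplex. We use the following standard facts about a
triangulation of a connected $k$-manifold: it is locally finite, every simplex lies in a
$k$-simplex, every $(k-1)$-simplex lies in at most two $k$-simplices, and the dual graph is
connected. The spine $B$ constructed below is of the kind found by Whitehead \cite{Whitehead}.
We need to know in addition that the rest of the manifold is a product attached to it
simplicially.

\begin{prop}\label{prp:spine}
If $|K|$ is a noncompact connected $k$-manifold, then $|K| \cong \Cyl(q)$ for some
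$k$-attaching map $q : Y \to B$.
\end{prop}

\begin{proof}
\emph{Step 1: routes to infinity.} The dual graph is connected, infinite and locally finite.
Choose a rooted spanning tree, and call a $k$-simplex \emph{deep} if it has infinitely many
descendants. The root is deep, and every deep simplex has a deep child. If $\sigma$ is deep, let
$\sigma^+$ be one of its deep children. Otherwise let $\sigma^+$ be its parent.

The route $\sigma, \sigma^+, \sigma^{++}, \dots$ climbs to the first deep simplex and then
descends through deep simplices, so it has no repetitions. Only finitely many routes pass
through a given $\sigma$. Indeed, if $\sigma$ is not deep, they start at $\sigma$ or at one of
its finitely many descendants. If $\sigma$ is deep, they start on the path from the root to
$\sigma$, or in one of the finitely many finite subtrees hanging from that path. We can
therefore enumerate the $k$-simplices as $\sigma_1, \sigma_2, \dots$ so that
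$\sigma_n^+ = \sigma_{n^+}$ with $n^+ > n$ for all $n$.

Let $\tau_n = \sigma_n \cap \sigma_{n^+}$, and let $a_n$ be the vertex of $\sigma_n$ outside
$\tau_n$. The only $k$-simplices containing $\tau_n$ are $\sigma_n$ and $\sigma_{n^+}$. Since
$n$ is the smaller of these two indices, the $\tau_n$ are distinct. Let $B$ be the subcomplex of
$K$ consisting of all simplices other than the $\sigma_n$ and the $\tau_n$.

\smallskip
\emph{Step 2: cutting along $B$.} For a vertex $v \in \sigma_n$, let $j(n,v)$ be the first term
$j$ of $n, n^+, n^{++}, \dots$ with $a_j = v$. Such a term exists, since otherwise $v$ would lie
in every simplex of the route. Let $H$ be the complex with vertices $x_1, x_2, \dots$ whose
simplices are the faces of the sets
\[
\ts_n = \{x_{j(n,v)} : v \in \sigma_n\},
\]
and define $q : H \to K$ by $q(x_j) = a_j$. Then $q$ maps $\ts_n$ bijectively onto $\sigma_n$.
The vertex of least index in $\ts_n$ is $x_n$, and hence $H$ is locally finite. Put
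$\ttau_n = \ts_n \setminus \{x_n\}$. We have $j(n,v) = j(n^+,v)$ for $v \in \tau_n$, so
$\ttau_n \subseteq \ts_{n^+}$ and $q(\ttau_n) = \tau_n$. It follows that $\ts_n$ and $\ttau_n$
are the only simplices with images $\sigma_n$ and $\tau_n$ respectively. Moreover,
\begin{equation}\label{eq:least}
\text{if $x_n$ is the vertex of least index in a simplex $\alpha$ of $H$, then
$\alpha \subseteq \ts_n$.}
\end{equation}
For if $\alpha \subseteq \ts_m$, then $m \le n$; and if $m < n$, then
$\alpha \subseteq \ttau_m \subseteq \ts_{m^+}$, so we can increase $m$.

Let $Y$ be the subcomplex of $H$ consisting of all simplices other than the $\ts_n$ and the
$\ttau_n$. Then $q$ maps $Y$ to $B$, and maps $|H| \setminus |Y|$ bijectively onto
$|K| \setminus |B|$. Each simplex of $B$ has one lift in each $\ts_n$ for which $\sigma_n$
contains it. So $q : Y \to B$ satisfies (A2) and~(A3). For~(A1), take $\alpha \in Y$ with
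$\dim\alpha \le k - 2$, and let $n$ be least with $\alpha \subseteq \ts_n$. At least two
$(k-1)$-faces of $\ts_n$ contain $\alpha$; choose one other than $\ttau_n$. If it were
$\ttau_m$, we would have $n = m^+ > m$ and $\alpha \subseteq \ts_m$, contrary to the choice of
$n$. So it belongs to $Y$. Thus $q : Y \to B$ is a $k$-attaching map.

\smallskip
\emph{Step 3: pushing across one simplex.} Write points of $|H|$ as $p = \sum_j p_j x_j$. Since
$H$ is locally finite, a map into $|H|$ is continuous if its coordinates are. Let $Y_n$ be the
subcomplex consisting of the simplices whose vertices all have index at least $n$, other than
the $\ts_j$ and $\ttau_j$ with $j \ge n$. So $Y_1 = Y$. Put
\[
D_n = \{p \in |Y_n| : p_n = 0\},\qquad
R_n = \{p \in |\ts_n| : p_n > 0 \text{ and } p_j = 0 \text{ for some } x_j \in \ttau_n\}.
\]
By~\eqref{eq:least}, and because the $\ttau_j$ are distinct,
\[
|Y_n| = D_n \sqcup R_n\quad\text{and}\quad |Y_{n+1}| = D_n \sqcup \ttau_n^\circ.
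\]
Let $w_n = \frac1k\sum_{x_j \in \ttau_n} x_j - x_n$. For
$z \in \ts_n^\circ \cup \ttau_n^\circ$ there is exactly one $t > 0$ such that $p = z - tw_n$
lies in $R_n$, namely $t = k\min\{z_j : x_j \in \ttau_n\}$. Then $p_n = z_n + t$. Hence
\begin{equation}\label{eq:sweep}
(p,t) \mapsto p + tw_n\ \text{ is a bijection of }\
\{(p,t) : p \in R_n,\ 0 < t \le p_n\}\ \text{ onto }\ \ts_n^\circ \cup \ttau_n^\circ,
\end{equation}
and the pairs with $t = p_n$ correspond to $\ttau_n^\circ$. So $\pi_n(p) := p + p_nw_n$ defines
a continuous bijection $\pi_n : |Y_n| \to |Y_{n+1}|$ that fixes $D_n$ pointwise.

\smallskip
\emph{Step 4: the product structure.} Let
$g_n = \pi_{n-1} \circ \dots \circ \pi_1 : |Y| \to |Y_n|$, with $g_1 = \id$. Define continuous
functions on $|Y|$ by $\ell_0 = 0$ and $\ell_n(p) = \sum_{j=1}^n g_j(p)_j$. For $i < j$, the map
$\pi_i$ does not decrease the $j$th coordinate. So for every $n$,
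\[
\sum_{j \ge n} g_j(p)_j \ge \sum_{j \ge n} g_n(p)_j = 1,
\]
and therefore $\ell_n(p) \to \infty$ for each $p$. Define $\Phi : |Y| \times [0,\infty) \to |H|$
by
\[
\Phi(p,t) = g_n(p) + (t - \ell_{n-1}(p))w_n
\qquad\text{for } \ell_{n-1}(p) \le t \le \ell_n(p).
\]
At $t = \ell_n(p)$ this equals $g_{n+1}(p)$, so the formulas are consistent, and
$\Phi(p,0) = p$. The open sets $\{(p,t) : t < \ell_n(p)\}$ cover the domain, and on each of them
$\Phi$ is pasted together from finitely many continuous maps on closed sets. So $\Phi$ is
continuous.

The sets $\{(p,t) : \ell_{n-1}(p) < t \le \ell_n(p)\}$ partition $|Y| \times (0,\infty)$. Since
$g_n$ is bijective,~\eqref{eq:sweep} shows that $\Phi$ maps the $n$th of them bijectively onto
$\ts_n^\circ \cup \ttau_n^\circ$. Thus $\Phi$ maps $|Y| \times (0,\infty)$ bijectively onto
$|H| \setminus |Y|$. Consequently $q \circ \Phi$ and the inclusion of $|B|$ induce a continuous
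bijection $f : \Cyl(q) \to |K|$.

Finally, consider the closed set
\[
C_n = \{(p,t) \in |Y| \times [0,\infty) : g_n(p) \in |\ts_n| \text{ and } t \le \ell_n(p)\}.
\]
The map $g_n$ fixes every point outside $|\ts_1| \cup \dots \cup |\ts_{n-1}|$. So
$(p,t) \in C_n$ forces $p \in |\ts_1| \cup \dots \cup |\ts_n|$, and $C_n$ is compact. The
compact set $q(\Phi(C_n))$ contains $\sigma_n^\circ$, and hence contains $|\sigma_n|$. The sets
$|\sigma_n|$ determine the topology of $|K|$, so $f$ is a homeomorphism by
Lemma~\ref{lem:recognise}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nosources}]
Part~(2) follows from Proposition~\ref{prp:obstruction} and~\eqref{eq:flat}. The same two
results show that if $M$ is the realisation of a $k$-graph with no sources, then $\dim M = k$,
and $M \cong \T^k$ if $M$ is compact. Conversely, $\T^k$ is the realisation of
$\Lambda_{\Z^k}$. If $M$ is noncompact of dimension $k$, then $M \cong \Cyl(q)$ for a
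$k$-attaching map $q$ by Proposition~\ref{prp:spine}, and Proposition~\ref{prp:cylinder}
provides the required row-finite $k$-graph.
\end{proof}

\begin{ex}
For $k \ge 2$, the sphere $S^k$ is the realisation of a finite $k$-graph, but every $k$-graph
realising it has sources. Deleting a point from any closed connected triangulable $k$-manifold
gives a space realised by a row-finite $k$-graph with no sources. For a concrete case of
Proposition~\ref{prp:cylinder}, let $q$ be the double cover of a $4$-cycle by an $8$-cycle, both
coloured alternately. The resulting $2$-graph has no sources, and its realisation is the open
M\"obius band. By Theorem~\ref{thm:nosources}(2), every $2$-graph with these two properties has
sinks.
\end{ex}

\end{document}
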